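\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\hL}{h_{\rm Liou}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Liouville entropy and Ricci flow without pinching]{The Liouville entropy along the Ricci flow\\ on surfaces without pinching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, from every initial metric of non-constant nonpositive curvature on a closed surface, the Liouville entropy is strictly increasing along the normalized Ricci flow after the universal time $1/(5|\bar K|)$, where $\bar K$ is the average curvature. Under a bound on the logarithmic gradient of the initial curvature, which allows arbitrarily bad pinching, it is strictly increasing from time zero. We also show that the sign of the curvature matters: for every $\delta>0$ there are Anosov metrics, $C^1$-close to a hyperbolic metric and with curvature less than $\delta$, at which the flow strictly decreases the Liouville entropy.
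\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a closed connected orientable surface of negative Euler characteristic. For a smooth metric $g$ on $M$, we write $\hL(g)$ for the entropy of its geodesic flow with respect to the Liouville probability measure. The normalized Ricci flow (NRF)
\begin{equation}\label{eq:NRF}
\partial_\eps g_\eps=-2(K_\eps-\bar K)g_\eps
\end{equation}
exists for all $\eps\geq0$, preserves the area and the average curvature $\bar K$, and converges to a metric of constant curvature \cite{Ham88}. Manning \cite[Question 3]{Man} asked whether $\hL$ increases along this flow in negative curvature.

Butt, Erchenko, Humbert and Mitsutani \cite{BEHM} proved that it does if $g_0$ is $1/6$-pinched. For a general negatively curved metric, they deduced monotonicity from the time at which the flow has become $1/6$-pinched, a time which depends on $g_0$. Our main result removes the pinching from both the hypothesis and the conclusion, and allows flat regions.

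\begin{introthm}\label{thm:A}
Let $g_0$ be any smooth metric on $M$ of non-constant curvature $K\leq0$, and let $(g_\eps)$ be the NRF starting from $g_0$. Then
$$\eps\mapsto\hL(g_\eps)\ \text{ is strictly increasing for all }\ \eps\geq\frac1{5|\bar K|}.$$
More precisely, for these values of $\eps$,
$$\frac{d}{d\eps}\hL(g_\eps)\geq\frac{2|\bar K|}{25}\Big(\sqrt{|\bar K|}-\hL(g_\eps)\Big)>0.$$
\end{introthm}

The factor $|\bar K|$ only fixes the unit of time: when $\bar K=-1$, the threshold is $1/5$ for every genus and every initial metric. The remaining interval can be covered under a hypothesis which does not limit the pinching (see Remark \ref{rem:examples}).

\begin{introthm}\label{thm:B}
Suppose that $g_0$ has non-constant negative curvature and that $\big|\nabla\log|K|\big|\leq\frac43\sqrt{|\bar K|}$. Then $\eps\mapsto\hL(g_\eps)$ is strictly increasing for all $\eps\geq0$.
\end{introthm}

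We do not settle Manning's question in full. For an arbitrary negatively curved metric, monotonicity on the interval $[0,1/(5|\bar K|)]$ remains open.

\subsection*{Anosov metrics}
A metric is \emph{Anosov} if its geodesic flow is. These metrics form an open set, containing the negatively curved ones, on which $\hL$ is differentiable, so Manning's question makes sense for them. Our last result answers this version negatively, even if the positive part of the curvature is required to be arbitrarily small.

\begin{introthm}\label{thm:C}
Let $g_{\rm hyp}$ be a metric of curvature $-1$ on $M$, and let $\delta>0$. There is a smooth Anosov metric $g_0=e^{2\rho}g_{\rm hyp}$ with $\|\rho\|_{C^1}<\delta$ and $K<\delta$ such that the NRF starting from $g_0$ satisfies
$$\frac{d}{d\eps}\Big|_{\eps=0}\hL(g_\eps)<-\frac1\delta.$$
\end{introthm}

Other dynamical invariants have been studied along the NRF. On negatively curved surfaces, the topological entropy decreases \cite{Man}, and Butt--Erchenko--Humbert \cite{BEH} showed that the harmonic entropy decreases and the linear drift increases. On the sphere and the torus, Jane \cite{Jane} found metrics whose topological entropy is increased by the flow.

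\subsection*{Strategy of the proofs}
As in \cite{BEHM}, the derivative of the entropy is the sum of a nonnegative term and a term $2Q$ which is quadratic in $\nabla K$. There, pinching is used to show that $Q\geq0$. We allow $Q$ to be negative and absorb it in the first term. This requires an upper bound for $|K|$ and a bound $|\nabla K|\leq C|K|^{5/6}$, but no lower bound for $|K|$ (Proposition \ref{prop:static}). The Ricci flow produces both bounds in a universal time, by an adaptation of Hamilton's gradient estimate for the heat equation \cite{Ham93}. This is carried out in Section \ref{sec:mono}.

Theorem \ref{thm:C} is proved in Section \ref{sec:counter}. We perturb the metric in a very thin tube around a geodesic. In the limit, the change in $Q$ is given by a model on $\R^3$, in which the contribution of a single time interval can be negative. A little positive curvature lets us focus nearby geodesics during that interval, so that its contribution dominates.

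\section{Preliminaries}

In Section \ref{sec:geom} we fix notation, in Section \ref{sec:ric} we collect properties of the Riccati solutions, and in Section \ref{sec:deriv} we differentiate the entropy.

\subsection{Geometry of surfaces}\label{sec:geom}
We put $k=-K$ and $\bar k=-\bar K$. Unless a domain or a measure is indicated, integrals are over the unit tangent bundle $SM$, against the Liouville probability measure $m$. Let $X$ generate the geodesic flow $\varphi_t$, let $V$ generate the rotation of the fibers, and let $H=[V,X]$. These vector fields preserve $m$, and
\begin{equation}\label{eq:comm}
[V,X]=H,\qquad[V,H]=-X,\qquad[X,H]=-kV.
\end{equation}
The \emph{flip}, which sends a unit vector to its opposite, preserves $m$ and $V$ and reverses $X$ and $H$. We identify the unit tangent bundles of conformal metrics by rescaling. The metric $\tilde g=e^{2\rho}g$ then has the same $V$, and
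\begin{equation}\label{eq:conf}
\tilde X=e^{-\rho}\big(X+(H\rho)V\big),\qquad\tilde k=e^{-2\rho}(k+\Delta\rho).
\end{equation}

\subsection{The Riccati solutions}\label{sec:ric}
Suppose that $g$ has no conjugate points. Along each geodesic, the equation $\omega'+\omega^2=k$ has two limiting solutions $-u\leq v$, obtained from the solutions with a pole at time $t_0$ by letting $t_0\to+\infty$ and $t_0\to-\infty$ respectively. The functions $u,v$ on $SM$ are exchanged by the flip and satisfy
\begin{equation}\label{eq:ric}
Xu=u^2-k,\qquad Xv=k-v^2,\qquad|u|,|v|\leq\sqrt{\max k}.
\end{equation}
They are positive if $k>0$. In the notation of \cite{BEHM}, $u=-w^s$. We use the following standard facts.
\begin{itemize}
\item A metric is Anosov if and only if it has no conjugate points and $u+v>0$ everywhere \cite{Eb,Kl}. In that case $u,v\in C^1(SM)$ \cite{HK}.
\item For Anosov metrics, $\hL=\int u$ \cite{Pes}, and $\hL$ is differentiable along smooth families \cite{Con}.
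\end{itemize}

\begin{lemma}\label{lem:barrier}
Suppose that $w\in C^1(SM)$ satisfies $Xw+w^2\leq k-c$ with $c>0$. Then $g$ is Anosov, and $u+v$ has a positive lower bound depending only on $c$ and on a bound for $|w|$.
\end{lemma}

\begin{proof}
If $\omega'+\omega^2=k$ along a geodesic, then $d=\omega-w$ satisfies $d'\geq c-d^2-2wd$. Hence $d'>0$ whenever $|d|\leq c'$, for some $c'>0$ with the stated dependence. A solution coming from $+\infty$ therefore stays above $w+c'$, so there are no conjugate points and $v\geq w+c'$. Reversing time gives $-u\leq w-c'$.
\end{proof}

For the rest of this section $g$ is Anosov. Set $\sigma=u+v$ and $\phi=1/\sigma$. By \eqref{eq:ric},
\begin{equation}\label{eq:phi}
X\phi=(v-u)\phi=1-2u\phi,\qquad u=\tfrac12\sigma+\tfrac12X\log\sigma.
\end{equation}
The second identity shows that $\exp(-\int_0^tu\circ\varphi_s\,ds)$ decays exponentially. Thus, for $j=1,3$ and bounded $f$, a bounded solution of $(X-ju)F=-f$ is given by the half-orbit integral
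\begin{equation}\label{eq:half}
F=\int_0^\infty\exp\Big(-j\int_0^tu\circ\varphi_s\,ds\Big)\,f\circ\varphi_t\,dt.
\end{equation}
The map $f\mapsto F$ preserves positivity, and its norms on $L^2$ and $L^\infty$ are bounded in terms of $\min\sigma$ and $\max\sigma$.

Let $e=H-uV$ be the stable vector field, and define
\begin{equation}\label{eq:defs}
a=Vu,\qquad z=eu,\qquad p=\phi a-\tfrac12e\phi,\qquad q=p+\tfrac14V\log\phi.
\end{equation}

\begin{lemma}\label{lem:ode}
These functions are continuous and differentiable along the flow, and
\begin{equation}\label{eq:ode}
Xa=ua-z,\qquad Xz=3uz-Hk,\qquad Xp=a-up.
\end{equation}
Moreover
\begin{equation}\label{eq:q}
2q=-H\phi-VX\phi+\tfrac12(v-u)V\phi,
\end{equation}
so that $q$ is odd under the flip.
\end{lemma}

\begin{proof}
If $f$ and $Xf$ are $C^1$, then \eqref{eq:comm} and \eqref{eq:ric} give $XVf=VXf-Hf$ and $Xef=eXf+u\,ef$. These hold as distributions, and hence along orbits since the right-hand sides are continuous. Taking $f=u$ gives the first two equations. Next,
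$$(X+u)(\phi a)=a-\phi z,\qquad(X+u)e\phi=-2\phi z,$$
which gives the third. Finally, \eqref{eq:q} follows from $-VX\phi=2\phi a+2uV\phi$.
\end{proof}

\subsection{Differentiating the Liouville entropy}\label{sec:deriv}
In negative curvature, the next formula is the one of \cite[\S4.1]{BEHM} after an integration by parts along the flow. We need it for Anosov metrics, so we give a proof, which is variational.

\begin{proposition}\label{prop:deriv}
The derivative of $\hL$ along the NRF at an Anosov metric $g$ is
\begin{equation}\label{eq:D}
D(g)=\int(k-\bar k)u+2Q,\qquad\text{where}\quad Q=\int q\,Hk=\int p\,Hk.
\end{equation}
\end{proposition}

\begin{proof}
For a positive function $\psi\in C^1(SM)$, substituting $k=u^2-Xu$ and integrating by parts gives
$$\mathcal F(g,\psi):=\int\Big(k\psi+\frac{1+(X\psi)^2}{4\psi}\Big)=\int u+\int\psi\Big(u+\frac{X\psi-1}{2\psi}\Big)^2.$$
Thus $\mathcal F(g,\psi)\geq\hL(g)$, with equality for $\psi=\phi$ by \eqref{eq:phi}. Let $g_\eps=e^{2\rho_\eps}g$, for $\eps$ near $0$, be a smooth area-preserving family with $\rho_0=0$ and derivative $\dot\rho$ at $\eps=0$. Then $\hL(g_\eps)$ and $\mathcal F(g_\eps,\phi)$ have the same derivative at $0$. By \eqref{eq:conf},
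$$\mathcal F(g_\eps,\phi)=\int\Big((k+\Delta\rho_\eps)\phi+\frac{e^{2\rho_\eps}+(X\phi+H\rho_\eps\,V\phi)^2}{4\phi}\Big),$$
so this derivative is
$$\int\Big(\phi\,\Delta\dot\rho+\tfrac12\sigma\dot\rho+\tfrac12(v-u)V\phi\,H\dot\rho\Big).$$
Since $\Delta\dot\rho=X^2\dot\rho+H^2\dot\rho$ and $X\dot\rho=-VH\dot\rho$, we have $\int\phi\,\Delta\dot\rho=-\int(H\phi+VX\phi)H\dot\rho$. Using the flip and \eqref{eq:q}, the derivative becomes $\int\dot\rho\,u+2\int q\,H\dot\rho$. Here $q$ can be replaced by $p$, because $\int V\log\phi\;H\dot\rho=\int\log\phi\;X\dot\rho$, and the last integrand is odd under the flip. For the NRF, $\dot\rho=k-\bar k$.
\end{proof}

\section{Monotonicity of the Liouville entropy}\label{sec:mono}

In Section \ref{sec:Q} we bound $Q$ from below, and in Section \ref{sec:crit} we deduce two conditions which imply $D(g)>0$. In Section \ref{sec:flow} we verify them along the flow.

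If $g_\eps$ solves \eqref{eq:NRF}, so does $c\,g_{\eps/c}$ for any $c>0$. We may therefore assume $\bar k=1$ throughout this section. The Riccati equation gives $\int u^2=1$ and $\int ku=\int u^3$. Setting $\zeta(s)=(1-s)^2(1+s)$, we obtain, when $k>0$,
\begin{equation}\label{eq:zeta}
\int(k-1)u=\int\zeta(u)\geq\int(1-u)^2=2\big(1-\hL(g)\big).
\end{equation}
The right-hand side is positive unless $u\equiv1$, in which case $k\equiv1$.

\subsection{Lower bounds for $Q$}\label{sec:Q}
We begin as in \cite[\S4.3]{BEHM}, but complete the square with the help of both Riccati solutions. We then add an instance of the classical Pestov identity (see, for example, \cite{PSU}). Put
$$\lambda=\frac{u-v}{u+v}=2u\phi-1.$$

\begin{proposition}\label{prop:Q}
If $k>0$, then
\begin{align}
2Q&\geq-\int\lambda^2\,\frac{z^2}{4u},\label{eq:Q1}\\
2Q&\geq-\int\big((\lambda-u)^2-2u\big)\frac{z^2}{4u}.\label{eq:Q2}
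\end{align}
\end{proposition}

\begin{proof}
Since $z=ua-Xa$, every $c\in C^1(SM)$ satisfies
\begin{equation}\label{eq:az}
\int c\,az=\int\big(cu+\tfrac12Xc\big)a^2.
\end{equation}
Using \eqref{eq:ode} and integrating by parts twice,
$$Q=\int p(3uz-Xz)=\int z(a+2up)=\int\big(3ua^2+2(u^2-k)pa\big).$$
We subtract the integral of $X(u\sigma p^2)=2u\sigma pa-\sigma(k+uv)p^2$, which is zero, and get
$$Q=\int\big(3ua^2+(k+uv)(\sigma p^2-2pa)\big)\geq\int\big(3u-(k+uv)\phi\big)a^2.$$
Here we used $k+uv>0$ and $\sigma p^2-2pa\geq-\phi a^2$. Now $X\lambda=2(uv-k)\phi$ and $\lambda u=u-2uv\phi$, so \eqref{eq:az} with $c=\lambda$ turns this into
\begin{equation}\label{eq:Q3}
2Q\geq\int\big(4ua^2+2\lambda az\big).
\end{equation}
Minimizing the integrand over $a$ proves \eqref{eq:Q1}.

Next we compute $\int a\,Hk$ in two ways. Since $VHk=-Xk$, it equals $\int uXk=-\int kXu=\int(Xu)^2$. By \eqref{eq:ode}, it also equals $\int a(3uz-Xz)=\int(4uaz-z^2)$. Hence $\int(z^2-4uaz)\leq0$, and \eqref{eq:Q3} gives
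$$2Q\geq\int\big(4ua^2+2(\lambda-u)az+\tfrac12z^2\big).$$
Minimizing over $a$ again proves \eqref{eq:Q2}.
\end{proof}

\subsection{Two criteria for positivity}\label{sec:crit}
By \eqref{eq:ode} and \eqref{eq:half}, for $\Psi\in C^1(SM)$ we have the comparison principle
\begin{equation}\label{eq:comp}
(3u-X)\Psi\geq|\nabla k|\quad\Longrightarrow\quad|z|\leq\Psi.
\end{equation}

\begin{proposition}\label{prop:static}
If $0<k\leq4$ and $|\nabla k|^2\leq12\,k^{5/3}$, then $D(g)\geq\frac1{25}\int\zeta(u)$.
\end{proposition}

\begin{proof}
We have $0<u,v\leq2$. Therefore $\lambda-u\leq1$ and
$$u-\lambda\leq u+\frac{2-u}{2+u}=1+\frac{u^2}{2+u}\leq1+\frac{u^2}{1+\sqrt{1+u^2}}=\sqrt{1+u^2}.$$
It follows that $(\lambda-u)^2-2u\leq(1-u)^2$.

Let $\Psi=cu^{2/3}$ with $c>0$. By the inequality of arithmetic and geometric means,
$$(3u-X)\Psi=\frac{c}{3u^{1/3}}\Big(7u^2+5\cdot\frac{2k}5\Big)\geq2c\cdot7^{1/6}\Big(\frac{2k}5\Big)^{5/6}.$$
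The right-hand side equals $\sqrt{12}\,k^{5/6}$ when $c^6=12^3\cdot5^5/(2^{11}\cdot7)<377$. For this $c$, \eqref{eq:comp} gives $|z|\leq cu^{2/3}$. Since $u\leq\frac4{27}(1+u)^3$,
$$\Big(\frac{z^2}{4u}\Big)^3\leq\frac{377}{64}\,u\leq\frac{377}{432}(1+u)^3\leq\Big(\frac{24}{25}\Big)^3(1+u)^3.$$
Thus \eqref{eq:Q2} yields $2Q\geq-\frac{24}{25}\int\zeta(u)$, and we conclude by \eqref{eq:D} and \eqref{eq:zeta}.
\end{proof}

\begin{proposition}\label{prop:static2}
If $k>0$ and $|\nabla k|\leq Lk$, then $D(g)\geq\big(1-\frac38L^2\big)\int\zeta(u)$.
\end{proposition}

\begin{proof}
Since $(3u-X)u=2u^2+k$, \eqref{eq:comp} gives $|z|\leq Lu$. By \eqref{eq:Q1} and the flip,
$$2Q\geq-\frac{L^2}4\int u\lambda^2=-\frac{L^2}8\int\frac{(u-v)^2}\sigma.$$
As $\int\zeta(v)=\int\zeta(u)$, it suffices to show that $(u-v)^2/\sigma\leq\frac32(\zeta(u)+\zeta(v))$. If $\sigma\geq1$, the Cauchy--Schwarz inequality gives
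$$(u-v)^2\leq\Big(\frac1{1+u}+\frac1{1+v}\Big)\big(\zeta(u)+\zeta(v)\big),$$
and the first factor is at most $\frac{2+\sigma}{1+\sigma}\leq\frac32\sigma$. If $\sigma\leq1$, then
\[\zeta(u)+\zeta(v)\geq\tfrac12(2-\sigma)^2+\tfrac12(u-v)^2\geq|u-v|\geq(u-v)^2/\sigma.\qedhere\]
\end{proof}

\subsection{Estimates along the normalized Ricci flow}\label{sec:flow}
Along the NRF,
\begin{equation}\label{eq:kflow}
\partial_\eps g=2(k-1)g,\qquad\partial_\eps k=\Delta k-2k(k-1).
\end{equation}
The function $\Lambda(\eps)=(1-e^{-2\eps})^{-1}$ solves $\Lambda'=-2\Lambda(\Lambda-1)$ and blows up at $\eps=0$. The following estimate is modeled on \cite[Theorem 1.1]{Ham93}.

\begin{proposition}\label{prop:grad}
If $k\geq0$ at time $0$, then at every time $\eps>0$,
$$0<k\leq\Lambda\qquad\text{and}\qquad|\nabla k|^2\leq\tfrac{12}5\,\Lambda\,k^2\log(\Lambda/k).$$
\end{proposition}

\begin{proof}
By the strong maximum principle, $k>0$ for $\eps>0$. We may assume that $k>0$ at time $0$ as well, since we can restart the flow at a positive time and let that time tend to $0$. The maximum principle then gives $k<\Lambda$.

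Put $f=\log(\Lambda/k)>0$, $G=|\nabla f|^2$ and $\mathcal L=\partial_\eps-\Delta+2\langle\nabla f,\nabla\,\cdot\,\rangle$. By \eqref{eq:kflow},
$$\partial_\eps f=\Delta f-G-2(\Lambda-k),\qquad\partial_\eps G=-2(k-1)G+2\langle\nabla f,\nabla\partial_\eps f\rangle.$$
Together with $\nabla k=-k\nabla f$ and Bochner's formula $\Delta G=2|\nabla^2f|^2+2\langle\nabla f,\nabla\Delta f\rangle-2kG$, this gives
\begin{equation}\label{eq:LG}
\mathcal Lf=G-2(\Lambda-k),\qquad\mathcal LG=-2|\nabla^2f|^2+(2-4k)G.
\end{equation}

Let $b=12/5$. The function $G-b\Lambda f$ is negative for small $\eps$, because $G$ stays bounded while $\Lambda f\to\infty$ uniformly. Suppose that it vanishes somewhere, and consider a zero at the first such time. At this point $G=b\Lambda f>0$ and $\nabla G=b\Lambda\nabla f$. So $\nabla f$ is an eigenvector of $\nabla^2f$ with eigenvalue $b\Lambda/2$, and $|\nabla^2f|^2\geq b^2\Lambda^2/4$. Using $k=\Lambda e^{-f}$, we find
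\begin{align*}
0\leq\mathcal L(G-b\Lambda f)&\leq-\tfrac12b^2\Lambda^2+(2-4k)G+2(\Lambda-1)G-b\Lambda G+2b\Lambda(\Lambda-k)\\
&=\tfrac25b\Lambda^2\big(2-f-(10f+5)e^{-f}\big).
\end{align*}
The last expression is negative because $(2-f)e^f\leq e<5$. This is a contradiction.
\end{proof}

By backward uniqueness for the Ricci flow on closed manifolds \cite{Kot}, if $g_0$ has non-constant curvature then so does every $g_\eps$. Hence the quantities in \eqref{eq:zeta} are positive in the next two proofs.

\begin{proof}[Proof of Theorem \ref{thm:A}]
For $\eps\geq1/5$ we have $\Lambda<3.04$ and $\Lambda^{4/3}<4.41$. Proposition \ref{prop:grad} and the inequality $\log s\leq\frac3es^{1/3}$ give $0<k\leq4$ and
$$|\nabla k|^2\leq\frac{36}{5e}\,\Lambda^{4/3}k^{5/3}\leq2.65\cdot4.41\,k^{5/3}\leq12\,k^{5/3}.$$
By Proposition \ref{prop:static} and \eqref{eq:zeta}, $D(g_\eps)\geq\frac2{25}(1-\hL(g_\eps))>0$.
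\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By \eqref{eq:LG}, the function $G=|\nabla\log k|^2$ satisfies $\mathcal LG\leq2G$. For $\eps\leq1/5$, the maximum principle gives $G\leq\frac{16}9e^{2/5}<\frac83$, so $D(g_\eps)>0$ by Proposition \ref{prop:static2}. Theorem \ref{thm:A} covers $\eps\geq1/5$.
\end{proof}

\begin{remark}\label{rem:examples}
On every $M$, Theorem \ref{thm:B} applies to metrics with $\max k/\min k$ arbitrarily large. Take a hyperbolic metric with a closed geodesic whose collar has half-width greater than $\ell$, and let $s$ be the signed distance to this geodesic. Fix $N>0$ and a nonnegative $\beta\in C_c^\infty(-1,1)$ with $\beta(0)=1$, and use the conformal factor $\rho=-N\beta(s/\ell)$. As $\ell\to\infty$, both $d\rho$ and the $C^1$ norm of $\Delta\rho$ tend to $0$. By \eqref{eq:conf}, the new metric is negatively curved for large $\ell$, with $|\nabla\log k|\to0$ and $\max k/\min k\geq e^{2N}-o(1)$. Since the area has decreased, $\bar k\geq1$.
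\end{remark}

\section{Failure of monotonicity for Anosov metrics}\label{sec:counter}

We introduce the model in Section \ref{sec:model} and show in Section \ref{sec:neg} that its version of $Q$ can be negative. In Section \ref{sec:tube} we transplant it to $M$. We no longer normalize $\bar k$.

\subsection{A model for geodesics in a thin tube}\label{sec:model}
A \emph{profile} is a smooth function $\kappa$ on $\R$, equal to $1$ outside a compact set, such that $w'+w^2\leq\kappa-c$ for some bounded $w\in C^1(\R)$ and some $c>0$. Let $u_\kappa$ be the solution of $u'=u^2-\kappa$ equal to $1$ near $+\infty$, and $v_\kappa$ the solution of $v'=\kappa-v^2$ equal to $1$ near $-\infty$. By the proof of Lemma \ref{lem:barrier}, the equation $y''=\kappa y$ has no conjugate points, $u_\kappa$ and $v_\kappa$ are defined and bounded on $\R$, and $\sigma_\kappa=u_\kappa+v_\kappa$ has a positive lower bound depending only on $c$ and $\sup|w|$.

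We call $U\in C_c^\infty(\R^2)$ \emph{admissible} for $\kappa$ if $|U_{yy}(t,y)|\leq\frac18\sigma_\kappa(t)^2$. The \emph{model} $(\kappa,U)$ consists of $\R^3$, with coordinates $(t,y,\eta)$, and
$$X=\partial_t+\eta\,\partial_y+(\kappa y+U_y)\partial_\eta,\qquad H=\partial_y,\qquad V=\partial_\eta,\qquad k=\kappa+U_{yy}.$$
Let $u$ and $v$ be the solutions of the Riccati equations \eqref{eq:ric} which equal $u_\kappa$ for large positive $t$ and $v_\kappa$ for large negative $t$, respectively. The function $w=\frac12(v_\kappa-u_\kappa)$ satisfies
$$Xw+w^2=\kappa-\tfrac14\sigma_\kappa^2\leq k-\tfrac18\sigma_\kappa^2.$$
So the same barrier argument shows that $u,v$ are smooth and bounded, and that $\inf(u+v)>0$. We define $\phi,a,z,p,q$ as before. Since $[V,X]=H$ and $[X,H]=-kV$, the formulas \eqref{eq:phi}--\eqref{eq:q} hold in the model. Set
$$\mathcal Q(\kappa,U)=\int_{\R^3}U_{yyy}\,q\,dt\,dy\,d\eta.$$

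This integral converges absolutely by the next lemma. Fix a rectangle $B\subset\R^2$ containing the support of $U$. Consider an orbit lying over $B$ at time $t_0$, with $|\eta|=P$ large; we call it a \emph{fast orbit} of speed $P$. On bounded time intervals, $y(t)=\pm P\,Y(t)+O(1)$, where $Y''=\kappa Y$, $Y(t_0)=0$ and $Y'(t_0)=1$. As there are no conjugate points, the orbit lies over $B$ only for $|t-t_0|=O(1/P)$. During this time $X\eta=O(1)$ and $|\eta|=P+O(1/P)$. We will integrate by parts along such orbits using
\begin{equation}\label{eq:ibp}
F_y=\eta^{-1}(XF-F_t)\qquad\text{for }F=F(t,y).
\end{equation}

\begin{lemma}\label{lem:fast}
Over $B$ we have $|q|\leq C/(1+\eta^2)$. The constant is uniform for admissible $U$ supported in $B$ and bounded in $C^3$.
\end{lemma}

\begin{proof}
The function $z$ is given by \eqref{eq:half} with $j=3$ and $f=U_{yyy}$, and $a$ is given by \eqref{eq:half} with $j=1$ and $f=z$. Thus $Hu$ and $Vu$ are bounded. So are $Hv$ and $Vv$, by reversing time, and therefore $p$ and $q$ are bounded.

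Along a fast orbit, \eqref{eq:ibp} with $F=U_{yy}$ and one integration by parts give $z=-U_{yy}/\eta+O(P^{-2})$. The first term is $O(1/P)$ and vanishes outside a time interval of length $O(1/P)$. Hence $a=O(P^{-2})$ along the whole orbit. Since $p$ is the bounded solution of $(X+u)p=a$, also $p=O(P^{-2})$. Reversing time gives $Vv=O(P^{-2})$. It remains to note that $q=p-\frac14\phi(a+Vv)$.
\end{proof}

\subsection{A model with negative $\mathcal Q$}\label{sec:neg}
We first find a negative contribution from one time interval, with the profile $\kappa\equiv1$.

\begin{lemma}\label{lem:local}
There are $W_1,W_2\in C_c^\infty(\R^2)$, supported in $(0,1)\times(\R\setminus\{0\})$ and $(2,3)\times(\R\setminus\{0\})$ respectively, such that $W=W_1+W_2$ is admissible for $\kappa\equiv1$ and, in the model $(1,W)$,
$$\int_{\R^3}\partial_y^3W_2\;q\,dt\,dy\,d\eta<0.$$
\end{lemma}

\begin{proof}
Take any $W_1\neq0$ with the required support and $|\partial_y^2W_1|\leq\frac12$, and work first in the model $(1,W_1)$. For $t>1$ we have $u=1$, so $X\phi$ and $v$ are functions of $\phi$. By \eqref{eq:q}, $2q+\phi_y$ is then the $\eta$-derivative of a function of $\phi$. Over a compact subset of $\{t>1\}$, orbits with large $|\eta|$ never meet the support of $W_1$, and $\phi=\frac12$ along them. Consequently
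$$\Gamma(t,y)=\int_\R\big(\phi-\tfrac12\big)\,d\eta\quad\text{is smooth for $t>1$, and}\quad\int_\R q\,d\eta=-\tfrac12\Gamma_y.$$

We claim that $\Gamma(t,\cdot)$ is integrable and has positive integral. For $t>1$, the quantity $I=4e^{2t}(\phi-\frac12)$ is constant along orbits, by \eqref{eq:phi}. Put $d=v-1$, so that
$$X(e^{2t}d)=e^{2t}(\partial_y^2W_1-d^2).$$
Since $\phi-\frac12=-d/(4+2d)$, letting $t\to\infty$ gives
$$I=-\lim_{t\to\infty}e^{2t}d=I_1-I_2,\qquad I_1=\int_\R e^{2t}d^2\,dt,\qquad I_2=\int_\R e^{2t}\partial_y^2W_1\,dt,$$
where the integrals are taken along the orbit. We give the space of orbits the invariant area form $dy\,d\eta$.

Both $I_1$ and $I_2$ are bounded, and they vanish on orbits which miss $B$. On a fast orbit, two applications of \eqref{eq:ibp} give $I_2=O(P^{-3})$. Also $d=O(1/P)$ while the orbit crosses $B$. Hence $d=O(P^{-3})$ when it leaves, after which $d$ decays like $e^{-2t}$. So $I_1=O(P^{-3})$. The orbits meeting $B$ with $|\eta|\leq P$ have area $O(P^2)$, so $I_1$ and $I_2$ are integrable. The integral of $I_1$ is positive, since $d\not\equiv0$.

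To integrate $I_2$, put $b=e^{-t}(y+\eta)$. Since $Xb=e^{-t}\partial_yW_1$, this function has a final value $b_\infty$ on each orbit, and $b_\infty=b+O(1/(1+|\eta|))$ over $B$. For $(t,y)\in B$, the set $\{\eta:|b_\infty|\leq P\}$ therefore has length $2Pe^t+O(1/P)$. By Fubini's theorem,
$$\int_{\{|b_\infty|\leq P\}}I_2\,dy\,d\eta=\int_Be^{2t}\,\partial_y^2W_1\,\big(2Pe^t+O(1/P)\big)\,dt\,dy=O(1/P).$$
So $I_2$ has integral zero, which proves the claim.

In particular $\Gamma(t,\cdot)$ is not a polynomial, and $\partial_y^4\Gamma$ does not vanish identically on $(2,3)\times(\R\setminus\{0\})$. Choose $W_*$, compactly supported in this set, with
$$\int_{\R^3}\partial_y^3W_*\;q\,dt\,dy\,d\eta=\frac12\int_{\R^2}W_*\,\partial_y^4\Gamma\,dt\,dy<0.$$
As $s\to0$, the function $q$ of the model $(1,W_1+sW_*)$ converges pointwise to that of $(1,W_1)$. By Lemma \ref{lem:fast} and dominated convergence, $W_2=sW_*$ works for small $s>0$.
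\end{proof}

\begin{proposition}\label{prop:negative}
For every $\delta>0$ there are a profile $\kappa>-\delta$ and an admissible $U$, vanishing near $\{y=0\}$, such that $\kappa+U_{yy}>-\delta$ and $\mathcal Q(\kappa,U)<0$.
\end{proposition}

\begin{proof}
Write $(\tau,x,\xi)$ for the coordinates of the model $(1,W)$ of Lemma \ref{lem:local}, and mark its objects with a hat. Let $\mu(\tau)$ be smooth, positive and equal to $1$ outside a compact set. Define
$$dt=\mu^{-2}d\tau,\qquad y=x/\mu,\qquad\eta=\mu\xi-\mu'x,\qquad\kappa=\mu^3(\mu-\mu''),\qquad U=\mu^2W(\tau,x),$$
where primes denote $\tau$-derivatives. The function $w=-\mu\mu'$ satisfies $dw/dt+w^2=\kappa-\mu^4$, so $\kappa$ is a profile. Direct substitution gives
$$X=\mu^2\hat X,\qquad V=\mu^{-1}\hat V,\qquad u=\mu^2\hat u+\mu\mu',\qquad v=\mu^2\hat v-\mu\mu',\qquad e=\mu\hat e.$$
The same formulas with $W=0$ give $\sigma_\kappa=2\mu^2$. As $U_{yy}=\mu^4W_{xx}$, the function $U$ is admissible. By \eqref{eq:defs}, $q=\hat q/\mu$. Since $U_{yyy}=\mu^5W_{xxx}$ and $dy\,d\eta=dx\,d\xi$,
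$$\mathcal Q(\kappa,U)=\int_{\R^3}\mu^2\,W_{xxx}\,\hat q\,d\tau\,dx\,d\xi.$$

Choose a smooth $\mu_0>0$ equal to $1$ outside $(1,4)$ and to a constant $N$ on $[2,3]$. Let $\mu=s\mu_0$ on $[-1,5]$. By Lemma \ref{lem:local}, we can fix $N$ so large that $\mathcal Q<0$ for all $s>0$. Over $[-1,5]$, both $\kappa$ and $U_{yy}$ are $O(s^4)$, so the required lower bounds hold there when $s$ is small. Outside $[-1,5]$ we have $U=0$, and we let $\mu$ pass from $s$ to $1$ so slowly that $\mu''\leq\mu$. Then $\kappa\geq0$ there.
\end{proof}

\subsection{Perturbing the metric in a thin tube}\label{sec:tube}
Let $g$ be an Anosov metric of area $A$. Let $\gamma:\R\to M$ be a unit speed geodesic which is a homeomorphism onto its image, and suppose that $\kappa=k\circ\gamma$ is a profile. Then $u\circ\dot\gamma=u_\kappa$ and $v\circ\dot\gamma=v_\kappa$. Let $U$ be admissible for $\kappa$ and supported in $\{|t|<T\}$.

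In oriented Fermi coordinates near $\gamma([-T,T])$ we have $g=J^2dt^2+dn^2$, with $J=1+\frac12\kappa n^2+O(n^3)$. If $\theta$ is the angle measured from $\partial_t$, then
\begin{equation}\label{eq:fermi}
X=J^{-1}\cos\theta\,\partial_t+\sin\theta\,\partial_n+J^{-1}J_n\cos\theta\,\partial_\theta.
\end{equation}
For small $r>0$, define
$$g_r=e^{2\rho_r}g,\qquad\rho_r=r^2U(t,n/r).$$
Objects attached to $g_r$ carry the subscript $r$, and derivatives of $U$ are evaluated at $(t,n/r)$. The set $\mathcal T_r$ of unit vectors based in the support of $\rho_r$ has measure $O(r)$. We have $\|\rho_r\|_{C^1}=O(r)$, and \eqref{eq:conf} gives
\begin{equation}\label{eq:kr}
X_r=X+O(r),\qquad k_r=k+U_{yy}+R_r,\qquad\|R_r\|_{C^1}=O(r),
\end{equation}
with all corrections supported in $\mathcal T_r$.

\begin{proposition}\label{prop:limit}
For small $r$ the metric $g_r$ is Anosov, and
$$\lim_{r\to0}D(g_r)=D(g)+\frac2{\pi A}\,\mathcal Q(\kappa,U).$$
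\end{proposition}

\begin{proof}
\emph{Step 1: uniform hyperbolicity.} The function $w=\frac12(v-u)$ satisfies $Xw+w^2=k-\frac14\sigma^2$. By admissibility and the flip invariance of $\sigma$, there is a smooth function $\beta(\theta)\in[0,1]$, vanishing near $\{\sin\theta=0\}$, such that $(1-\beta)|U_{yy}|\leq\frac16\sigma^2$ for all small $r$. For $w_r=w+r\beta U_y/\sin\theta$, \eqref{eq:fermi} and \eqref{eq:kr} give
$$X_rw_r+w_r^2-k_r=-\tfrac14\sigma^2-(1-\beta)U_{yy}+O(r)\leq-\tfrac1{12}\sigma^2+O(r).$$
By Lemma \ref{lem:barrier}, $g_r$ is Anosov, and $\sigma_r$ is bounded above and below uniformly in $r$. So the operators \eqref{eq:half} of $g_r$ are uniformly bounded. In particular $z_r$ and $a_r$ are $O(1/r)$ in $L^\infty$.

\emph{Step 2: transverse directions.} Let $\chi\in C_c^\infty(-2,2)$ be even and equal to $1$ on $[-1,1]$. For $P\geq1$, put $\chi_P=\chi(\sin\theta/(Pr))$ and
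$$F=r^{-1}\chi_P\cos\theta\;U_{yyy},\qquad f_1=(1-\chi_P)\cot\theta\;U_{yy}.$$
Define $f_0$ by
\begin{equation}\label{eq:split}
H_rk_r=Hk+F+X_rf_1+f_0.
\end{equation}
By \eqref{eq:fermi} and \eqref{eq:kr}, the terms containing $r^{-1}U_{yyy}$ cancel in $f_0$, up to a bounded error. Since $X_r\theta=O(r)$ on $\mathcal T_r$, we obtain
$$|f_0|+|f_1|\leq C\,\mathbf 1_{\mathcal T_r}\Big(1+\frac{\mathbf 1_{\{|\sin\theta|\geq Pr\}}}{|\sin\theta|}\Big),$$
with $C$ independent of $r$ and $P$. Therefore
$$\|f_0\|_{L^2}^2+\|f_1\|_{L^2}^2\leq C(r+1/P),\qquad\|F\|_{L^2}^2\leq CP.$$
Taking $P=1$ and using \eqref{eq:ode}, we see that $(X_r-3u_r)(z_r+f_1)$ is bounded in $L^2$. Hence $z_r$, and then $a_r$, are bounded in $L^2$. So the first derivatives of $u_r$ are bounded in $L^2$, and by the flip so are those of $v_r$. The same then holds for $q_r$ and for
$$X_rq_r=a_r-u_rp_r+\tfrac14\big(V(v_r-u_r)-H_r\log\phi_r\big).$$
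For every $P\geq1$, an integration by parts now gives
\begin{equation}\label{eq:tail}
\Big|\int q_r\,(X_rf_1+f_0)\,dm_r\Big|\leq C(r+1/P)^{1/2}.
\end{equation}

\emph{Step 3: the background.} We have
\begin{equation}\label{eq:diff}
(X_r-u_r-u)(u_r-u)=k-k_r+(X-X_r)u,
\end{equation}
and the right-hand side tends to $0$ in $L^2$. By \eqref{eq:phi}, $u=\frac12\sigma+\frac12X_r\log\sigma+O(r)$. So the operator on the left is inverted by a half-orbit integral with uniform exponential decay. Thus $u_r\to u$ and $v_r\to v$ in $L^2$, and by Step 2 their first derivatives converge weakly in $L^2$. The function $q_r$ is linear in these derivatives, with uniformly bounded coefficients which converge in measure. Hence $q_r\to q$ weakly, and
\begin{equation}\label{eq:back}
\int(k_r-\bar k_r)u_r\,dm_r+2\int q_r\,Hk\,dm_r\longrightarrow D(g).
\end{equation}

\emph{Step 4: almost tangent directions.} The function $q_rF$ is invariant under the flip, so its integral is twice the contribution from $\theta$ near $0$. There we use the coordinates $(t,y,\eta)=(t,n/r,\theta/r)$. By \eqref{eq:conf} and \eqref{eq:fermi}, $X_r$, $rH_r$, $rV$ and $k_r$ converge to the objects $X,H,V,k$ of the model $(\kappa,U)$, smoothly on compact subsets of $\{|t|\leq T\}$.

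Fix $\ell>0$ and a compact subset of $\{t=T\}$. Since $\gamma$ is injective, for small $r$ the forward orbits of length $\ell$ starting from this set avoid $\mathcal T_r$. Along them, $H_rk_r$ is bounded and the right-hand side of \eqref{eq:diff} vanishes. The half-orbit integrals therefore give, on this compact set,
$$|u_r-u|+r|z_r|+r|a_r|\leq C(r+e^{-c\ell}),$$
with $C,c>0$ independent of $\ell$ and $r$. As $\ell$ is arbitrary, $u_r(T,\cdot,\cdot)$ converges to the constant $u_\kappa(T)$ in $C^1_{\rm loc}$ in the variables $(y,\eta)$. Integrating the Riccati equation backwards from $t=T$, we find that $u_r$ converges in $C^1_{\rm loc}$ to the function $u$ of the model. The same argument applies to $v_r$, starting from $t=-T$. Hence $rq_r$ converges locally uniformly to the function $q$ of the model. Since $dm_r=(1+o(1))\,r^2\,dt\,dy\,d\eta/(2\pi A)$,
\begin{equation}\label{eq:tangent}
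\int q_rF\,dm_r\longrightarrow\frac1{\pi A}\int_{\R^3}\chi(\eta/P)\,U_{yyy}\,q\,dt\,dy\,d\eta.
\end{equation}

Finally, we insert \eqref{eq:split} into the formula \eqref{eq:D} for $D(g_r)$ and apply \eqref{eq:tail}, \eqref{eq:back} and \eqref{eq:tangent}. Letting $r\to0$ and then $P\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
In a pair of pants of $(M,g_{\rm hyp})$, take a simple geodesic $\gamma$ whose two ends spiral toward boundary curves. It is a homeomorphism onto its image, and its profile is $1$. Let $\kappa$ and $U$ be given by Proposition \ref{prop:negative}.

We apply Proposition \ref{prop:limit} finitely many times, each time to the metric produced by the previous application. Two observations make this possible. Suppose that the current profile is $\kappa_*$ and that we use an admissible function $U_*$ with $U_*=\partial_yU_*=0$ on $\{y=0\}$.
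\begin{itemize}
\item For small $r$, the tube meets $\gamma$ only along its central segment. So $\gamma$ remains a unit speed geodesic, and $k\circ\gamma$ becomes $\kappa_*+\partial_y^2U_*(\cdot,0)$.
\item By \eqref{eq:kr}, the condition $k>-\delta$ persists for small $r$, provided that $\kappa_*+\partial_y^2U_*>-\delta$.
\end{itemize}

We first change the profile from $1$ to $\kappa$. Let $w$ and $c\leq1$ be as in the definition of a profile for $\kappa$. For $s\in[0,1]$, the function $\kappa_s=1+s(\kappa-1)$ satisfies $(sw)'+(sw)^2\leq\kappa_s-c$. So the $\kappa_s$ are profiles, and $\sigma_{\kappa_s}$ has a positive lower bound independent of $s$. Choose $\psi\in C_c^\infty(\R)$ equal to $y^2/2$ near $0$. For a large integer $N$, the function $U_*=N^{-1}(\kappa(t)-1)\psi(y)$ is admissible for every $\kappa_s$ and satisfies $\kappa_s+\partial_y^2U_*>-\delta$. Applying it $N$ times produces an Anosov metric with $k>-\delta$ for which $\gamma$ has profile $\kappa$.

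We now apply $U$ repeatedly. It vanishes near $\{y=0\}$, so the profile remains $\kappa$, and the metric remains Anosov with $k>-\delta$. By Proposition \ref{prop:limit}, we can make each application lower $D$ by at least $|\mathcal Q(\kappa,U)|/(\pi A_{\rm hyp})$, where $A_{\rm hyp}$ is the area of $g_{\rm hyp}$. After finitely many applications, $D<-1/\delta$. At every stage $r$ can be taken as small as we like. So the areas stay close to $A_{\rm hyp}$, and the total conformal factor $\rho$ satisfies $\|\rho\|_{C^1}<\delta$.
\end{proof}

\begin{thebibliography}{BEHM25}

\bibitem[BEH26]{BEH} K.~Butt, A.~Erchenko and T.~Humbert, \emph{Variations of the harmonic entropy and linear drift on negatively curved surfaces}, arXiv:2610.36354 (2026).

\bibitem[BEHM25]{BEHM} K.~Butt, A.~Erchenko, T.~Humbert and D.~Mitsutani, \emph{Monotonicity of the Liouville entropy along the Ricci flow on surfaces}, arXiv:2504.07290 (2025).

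\bibitem[Con92]{Con} G.~Contreras, \emph{Regularity of topological and metric entropy of hyperbolic flows}, Math. Z. \textbf{210} (1992), 97--111.

\bibitem[Ebe73]{Eb} P.~Eberlein, \emph{When is a geodesic flow of Anosov type? I}, J. Differential Geom. \textbf{8} (1973), 437--463.

\bibitem[Ham88]{Ham88} R.~S. Hamilton, \emph{The Ricci flow on surfaces}, Contemp. Math. \textbf{71} (1988), 237--262.

\bibitem[Ham93]{Ham93} R.~S. Hamilton, \emph{A matrix Harnack estimate for the heat equation}, Comm. Anal. Geom. \textbf{1} (1993), 113--126.

\bibitem[HK90]{HK} S.~Hurder and A.~Katok, \emph{Differentiability, rigidity and Godbillon--Vey classes for Anosov flows}, Publ. Math. IH\'ES \textbf{72} (1990), 5--61.

\bibitem[Jan06]{Jane} D.~Jane, \emph{An example of how the Ricci flow can increase topological entropy}, arXiv:math/0609642 (2006).

\bibitem[Kli74]{Kl} W.~Klingenberg, \emph{Riemannian manifolds with geodesic flow of Anosov type}, Ann. of Math. \textbf{99} (1974), 1--13.

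\bibitem[Kot10]{Kot} B.~Kotschwar, \emph{Backwards uniqueness for the Ricci flow}, Int. Math. Res. Not. (2010), 4064--4097.

\bibitem[Man04]{Man} A.~Manning, \emph{The volume entropy of a surface decreases along the Ricci flow}, Ergodic Theory Dynam. Systems \textbf{24} (2004), 171--176.

\bibitem[PSU23]{PSU} G.~P. Paternain, M.~Salo and G.~Uhlmann, \emph{Geometric inverse problems, with emphasis on two dimensions}, Cambridge University Press, 2023.

\bibitem[Pes78]{Pes} Ya.~B. Pesin, \emph{Equations for the entropy of a geodesic flow on a compact Riemannian manifold without conjugate points}, Math. Notes \textbf{24} (1978), 796--805.

\end{thebibliography}

\end{document}
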